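# A short proof of the approximation bounds for non-preemptive throughput maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armbruster, Grandoni, Tinguely and Wiese gave a polynomial-time $(4/3+\varepsilon)$-approximation and a pseudopolynomial-time $(5/4+\varepsilon)$-approximation for non-preemptive throughput maximization on identical machines. We give a short, self-contained proof of both results. As they do, we sample time slots from a linear program and match jobs to the slots. Our program needs no preliminary block decomposition, and we bound the matching through a vertex cover instead of constructing it. One rounding lemma gives the ratio $4/3+\varepsilon$. Applied three times, it gives $12/11+\varepsilon$ in polynomial time, the best known ratio, recently obtained by Cherniavskii et al.

## 1. Introduction

We are given $m$ identical machines and $n$ jobs. Job $j$ has a length $p_j>0$ and a window $W_j=[r_j,d_j)$, with all data integers in binary. A scheduled job runs without interruption on one machine, inside its window, and each machine runs one job at a time. Let $\mathrm{OPT}$ be the largest number of jobs that can be scheduled.

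**Known results.** Spieksma [9] gave a $2$-approximation. Chuzhoy, Ostrovsky and Rabani [3] obtained $e/(e-1)+\varepsilon$. Im, Li and Moseley [5] obtained $1.551+\varepsilon$, and $1+\varepsilon$ for large $m$. The following ratios hold in expectation, for every $m$.

| Authors | Polynomial time | Pseudopolynomial time |
|---|---|---|
| Armbruster, Grandoni, Tinguely, Wiese [1] | $4/3+\varepsilon$ | $5/4+\varepsilon$ |
| Tong, Xu [10] | $17/13+\varepsilon$ | $21/17+\varepsilon$ |
| Cherniavskii et al. [2] | $12/11+\varepsilon$ | $12/11+\varepsilon$ |

The proofs in [10] and [2] keep the block decomposition and the fractional matching of [1], and add further arguments to them. We give a much shorter proof of the following.

**Theorem.** *Fix $\varepsilon$ such that $1/\varepsilon\ge 10$ is an integer. There are randomized polynomial-time algorithms that, for any number of machines, always return a feasible solution, of expected size at least*

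* *(a) $(3/4-10\varepsilon)\,\mathrm{OPT}$;*
* *(b) $(11/12-10\varepsilon)\,\mathrm{OPT}$.*

Part (a) is the $(4/3+\varepsilon)$-approximation of [1]. We state it separately because it needs fewer tools. Since $11/12>4/5$, part (b) implies all three main theorems of [1].

**What is new.** The ratios are not new. The contribution is the proof, which rests on two ideas.

1. *Bound the vertex cover.* The relevant information in a vertex cover of the job–slot graph is one number per block of time. There are few enough such summaries for a union bound. This replaces the harmonic grouping, the fractional matching and the read-$k$ concentration argument of [1]. The summary also defines a noncrossing graph, which replaces the repair flow, the residual cut and the separator lemma for graphs with crossings in [2].
2. *Allow a schedule to be split into several small configurations.* This makes a configuration constraint valid on every time interval, however crowded. It removes the iterated greedy decomposition of [3], on which [1, 2, 10] build.

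We also need no colour coding, separation oracle or complementary rounding algorithm, all of which [1] uses for the ratio $5/4$. No result from the scheduling literature is assumed.

**What is borrowed.** Sampling configurations independently in blocks is from [3]. Choosing the blocks after solving the LP, and treating large $m$ separately, are from [5]. Matching jobs to sampled slots, choosing a scale by pigeonhole, and the loss of $1/4$ at the two ends of a window are from [1]. Coordinating noncrossing pairs is from [10]. The plan of part (b), with three rounds of jointly sampled groups and a planar separator on two pages, is that of [2]. Our union bound is in the spirit of the fingerprints of Kleitman and Winston [6].

**Tools.** Besides linear programming and Chebyshev's inequality, we use three classical theorems. The third is needed only for (b).

* *König.* In a bipartite graph, a maximum matching and a minimum vertex cover have the same size. Both can be found in polynomial time.
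* *McDiarmid [8].* Let $f$ be a function of $N$ independent random variables, such that changing one variable changes $f$ by at most $q$. Then $\Pr[f<\mathbb E f-\delta]\le\exp(-2\delta^2/(Nq^2))$ for $\delta>0$.
* *Lipton–Tarjan [7].* There is an integer $c=O(\varepsilon^{-2})$ such that, in any planar graph, one can delete at most an $\varepsilon$ fraction of the vertices and leave components of at most $c$ vertices. This takes polynomial time.

**Constants.** For (a) put $c=1$, and for (b) take $c$ from the Lipton–Tarjan theorem. Put $t=3/\varepsilon+1$. Choose an integer $L\ge\varepsilon^{-4}$ so large that

$$L^{t+1}\exp\!\left(-\frac{\varepsilon^4L}{2c^2}\right)\le\frac{\varepsilon}{3},\tag{1}$$

and put $K=cL^t/\varepsilon$. All these depend only on $\varepsilon$. For a vector $x$ we write $x(X)=\sum_{s\in X}x_s$.

## 2. The linear program

A *slot* is a job $j$, called its *owner*, together with an interval $[\sigma,\sigma+p_j)\subseteq W_j$ with $\sigma$ an integer. A *schedule* is a set of slots with distinct owners that covers no time more than $m$ times. Assigning its slots to free machines in order of start time gives a feasible solution.

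The first lemma is needed only for the running time. For pseudopolynomial time one can let $\Omega$ be the set of all slots.

**Lemma 1.** *In polynomial time one can compute a set $\Omega$ of slots that contains a schedule of size at least $(1-3\varepsilon)\mathrm{OPT}$.*

*Proof.* Call the release times and deadlines *events*. Let $\Omega$ consist of the slots that start at a time $u+P$ or $u+\lfloor kp/n\rfloor$. Here $u$ is an event, $P$ is a possibly empty sum of fewer than $1/\varepsilon$ job lengths, $p$ is a job length, and $k\in\{0,\dots,n^2\}$.

Treat each machine of an optimal solution separately, and mark every $(1/\varepsilon)$-th job on it. Consecutive events bound *gaps* $[u,u')$. Mark a gap if a marked job starts in it. For each marked gap, delete the at most two jobs that overlap it without lying inside it. Also delete a longest job inside it, if there is one, and call its length $p$. We lose at most three jobs per marked job.

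The remaining jobs inside a marked gap have windows containing the whole gap. Round their lengths up to multiples of $p/n$. This adds at most $p$ in total, so they still fit back to back from $u$. Rounding their start times down preserves feasibility, because the true lengths are integers. They now start at times $u+\lfloor kp/n\rfloor$.

Every other remaining job lies in a maximal stretch of unmarked gaps, and each stretch contains fewer than $1/\varepsilon$ jobs. Shift these jobs, in order, as far left as their release times and the stretch allow. They now start at times $u+P$. ∎

A *region* is the set of slots of $\Omega$ that start in a given union of at most $c$ time intervals. Our LP maximizes $x(\Omega)$ over $x\in\mathbb R_{\ge0}^{\Omega}$, subject to the following constraints. We call $x_s$ the *mass* of slot $s$.

* **(L1)** The slots of each job have total mass at most $1$.
* **(L2)** The slots containing any given time have total mass at most $m$.
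* **(L3)** For every region $X$ and every $q\in\{1,\dots,K\}$ there are variables $\lambda_S=\lambda_S^{X,q}\ge0$, one for each schedule $S\subseteq X$ with $|S|\le q$, such that
$$x_s=\sum_{S\ni s}\lambda_S\quad(s\in X),\qquad\quad \sum_S\lambda_S\le 1+\frac{x(X)}{q}.$$

It suffices to impose (L2) at start times of slots, and there are $|\Omega|^{O(c)}$ regions. So the LP has polynomial size.

The indicator vector of any schedule $S^*\subseteq\Omega$ is feasible. For (L3), split $S^*\cap X$ into $\lceil |S^*\cap X|/q\rceil$ parts of size at most $q$, and give each part the value $1$. Hence an optimal solution $x$, which we now fix, has value

$$\mu:=x(\Omega)\ge(1-3\varepsilon)\mathrm{OPT}.\tag{2}$$

**Sampling rule.** Suppose $x(X)\le\varepsilon q$, so that $\sum_S\lambda_S\le1+\varepsilon$. Choose $S$ with probability $(1-\varepsilon)\lambda_S$, and the empty schedule with the remaining probability. The result is a schedule of at most $q$ slots that contains each $s\in X$ with probability exactly $(1-\varepsilon)x_s$.

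In two easy cases we can round with almost no loss.

*Case $\mu\le L^t$.* The sampling rule with $X=\Omega$ and $q=K$ gives expected size $(1-\varepsilon)\mu$.

*Case $m\ge\varepsilon^{-3}$.* Each job independently picks at most one of its slots, picking $s$ with probability $(1-\varepsilon)x_s$. Delete every picked slot whose start time lies in at least $m$ other picked slots. The survivors form a schedule: among slots sharing a point, the latest start time lies in all of them.

Given that $s$ is picked, the number of other picked slots containing its start is a sum of independent indicators. Its mean is at most $(1-\varepsilon)m$ and its variance is at most $m$. By Chebyshev's inequality, $s$ is deleted with probability at most $1/(\varepsilon^2m)\le\varepsilon$. So the expected size is at least $(1-\varepsilon)^2\mu$.

By (2), the theorem holds in both cases. **From now on, $\mu>L^t$ and $m<\varepsilon^{-3}$.**

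## 3. Blocks and pairs

For $0<v\le\mu$, let $\tau(v)$ be the earliest time such that the slots starting at or before it have mass at least $v$. For $1\le i\le t$, the *level-$i$ cuts* are $\tau(L^i),\tau(2L^i),\dots$. They divide the real line into open intervals, the *level-$i$ blocks*. By construction:

* every cut is also a cut of all lower levels;
* there are at most $\mu/L^i+1\le 2\mu/L^i$ blocks of level $i$;
* the slots starting in a level-$i$ block have mass at most $L^i$.

A job *spans* a block if its window contains the block.

Discard every slot that contains a cut. By (L2), this removes mass at most $m\mu/L\le\varepsilon\mu$. From now on, "slot" means a remaining slot. Each one lies inside one block of every level.

Put $z_s=(1-\varepsilon)x_s$, and let $y_j\le1$ be the sum of $z_s$ over the slots of job $j$. Then

$$(1-2\varepsilon)\mu\le\sum_j y_j\le\mu.\tag{3}$$

Sampling different blocks independently may produce the same job twice. To account for this, define a *pair* to be a set $\{s,s'\}$ of two slots with the same owner, and give it *weight* $z_sz_{s'}$. The pairs of $j$ weigh at most $y_j^2/2$ in total, so all pairs together weigh at most $\mu/2$.

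A pair is *extreme* if, at some level, its slots lie in two different blocks, neither of which is spanned by its owner.

**Lemma 2.** *The extreme pairs weigh at most $\mu/4$ in total.*

*Proof.* Fix a job $j$ that has an extreme pair. Take the highest level at which some pair of $j$ is extreme, and a cut $\tau$ of that level between the two slots of this pair.

At this level and every lower one, $\tau$ is a cut and $W_j$ meets blocks on both sides of it. Among the blocks that meet $W_j$, only the first and the last can fail to be spanned. So every extreme pair of $j$ has one slot on each side of $\tau$.

Let $\alpha$ be the sum of $z_s$ over the slots of $j$ to the left of $\tau$. The extreme pairs of $j$ weigh at most $\alpha(y_j-\alpha)\le y_j^2/4\le y_j/4$. Now sum over $j$. ∎

We set aside two kinds of pairs of negligible weight.

First, call $j$ *heavy* if $y_j\ge\varepsilon$. There are at most $\mu/\varepsilon$ heavy jobs. The pairs of the other jobs weigh at most $\varepsilon\mu/2$.

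Second, for $\ell\in\{1,4,7,\dots,t-3\}$, consider the pairs whose slots lie in different blocks of level $\ell$ but in the same block of level $\ell+3$. These $1/\varepsilon$ sets of pairs are disjoint. Fix an $\ell$ whose set weighs at most $\varepsilon\mu/2$.

Call a pair *minor* if its owner is not heavy or if it belongs to this set. The minor pairs weigh at most $\varepsilon\mu$.

## 4. The rounding lemma

Let $i\in\{\ell,\ell+1,\ell+2\}$. A *grouping of level $i$* is a family of disjoint *groups*, each consisting of at most $c$ level-$i$ blocks, that omits at most an $\varepsilon$ fraction of the level-$i$ blocks. For part (a), every block is simply its own group.

Given a grouping, one **round** does the following.

1. *Sample.* For each group independently, apply the sampling rule to the region defined by its blocks, with $q=cL^i/\varepsilon$. Let $R$ be the union of the samples, without the discarded slots.
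2. *Match.* Join a job $j$ to a slot $s\in R$ if $s\cap W_j$ has length at least $p_j$. Compute a maximum matching $M$ and a minimum vertex cover $V$ of this bipartite graph.
3. *Summarize the cover.* Give each block $B$ of level $i+1$ the *height*
$$h^*(B)=\min\{p_j:\ j\text{ is heavy},\ j\notin V,\ j\text{ spans }B\},$$
where $\min\emptyset=\infty$. Let $H$ be the graph on these blocks in which two blocks are adjacent if every block between them is strictly lower than both.

Slots from different groups do not overlap, so $R$ covers no time more than $m$ times. Running each matched job inside its matched slot therefore gives a feasible solution of size $|M|$.

Call a pair *split* if its slots lie in two different groups. Call it *bad* if it is extreme and split, and the level-$(i+1)$ blocks containing its slots are adjacent in $H$. Let $\beta$ be the total weight of the bad pairs.

**Lemma 3.** *With probability at least $1-\varepsilon/3$, we have $|M|\ge(1-6\varepsilon)\mu-\beta$.*

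*Proof.* Let $A$ be the set of slots lying in the groups. The omitted blocks carry mass at most $\varepsilon\cdot(2\mu/L^i)\cdot L^i=2\varepsilon\mu$. So (3) gives $z(A)\ge(1-4\varepsilon)\mu$.

In the rest of the proof, blocks have level $i+1$ unless stated otherwise. A *profile* is a function on blocks of the form

$$h(B)=\min\{p_j:\ j\in F,\ j\text{ spans }B\},$$

where $F$ is any set of heavy jobs. In particular, $h^*$ is a profile. For a profile $h$, define:

* $Y_h$, the slots in $A$ whose length is at least $h(B)$, where $B$ is the block containing the slot;
* $Z_h$, the heavy jobs $j$ that span some block $B$ with $p_j<h(B)$;
* $Q_h$, the slots in $A\setminus Y_h$ whose owner is not in $Z_h$.

Put

$$f_h(R)=|Z_h|+|R\cap Y_h|+\#\{\text{owners of slots in }R\cap Q_h\}.$$

For each fixed profile $h$, let $g(h)=\mathbb E f_h(R)$.

**Step 1: $|M|\ge f_{h^*}(R)$.**

The cover $V$ contains $Z_{h^*}$, by the definition of $h^*$. It also contains $R\cap Y_{h^*}$: such a slot in block $B$ is joined to the job that attains $h^*(B)$, and that job is not in $V$.

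For each owner of a slot in $R\cap Q_{h^*}$, take the edge to one of its own slots in that set. These edges are vertex-disjoint and avoid $Z_{h^*}\cup Y_{h^*}$. Each needs a further vertex of $V$. By König's theorem, $|M|=|V|\ge f_{h^*}(R)$.

**Step 2: $g(h^*)\ge(1-5\varepsilon)\mu-\beta$.**

Fix any profile $h$. The number of owners of $R\cap Q_h$ is at least $|R\cap Q_h|$ minus the number of pairs in $R\cap Q_h$. A pair inside one group is never contained in $R$, because that group's sample is a schedule. A split pair is contained in $R$ with probability equal to its weight.

Every slot of $A$ lies in $Y_h\cup Q_h$ or has its owner in $Z_h$. Since $y_j\le1$, this gives $|Z_h|+z(Y_h)+z(Q_h)\ge z(A)$. Therefore

$$g(h)\ge(1-4\varepsilon)\mu-(\text{weight of the split pairs in }Q_h).$$

This holds for every profile, so it holds for $h^*$. It remains to show that every split pair in $Q_{h^*}$ is minor or bad.

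Take such a pair that is not minor, so its owner $j$ is heavy. Since it is split, its slots lie in different blocks of level $\ell$. Since it is not minor, they also lie in different blocks of level $\ell+3$, and hence in different blocks $B,B'$ of level $i+1$. The slots are not in $Y_{h^*}$ and $j$ is not in $Z_{h^*}$, so

$$p_j<\min\{h^*(B),h^*(B')\},\qquad\text{while}\qquad h^*(D)\le p_j\ \text{ for every block $D$ spanned by }j.$$

Thus $j$ spans neither $B$ nor $B'$, and the pair is extreme. The job $j$ does span every block between $B$ and $B'$, so all those blocks are strictly lower than both. Hence $B$ and $B'$ are adjacent in $H$, and the pair is bad.

**Step 3: with probability at least $1-\varepsilon/3$, all profiles $h$ satisfy $f_h(R)\ge g(h)-\varepsilon\mu$.**

Let $b=2\mu/L^{i+1}\ge 1$. There are at most $b$ blocks. By keeping one minimizing job per block, we see that every profile comes from a set $F$ of at most $b$ heavy jobs. A set of size at most $N$ has at most $(eN/b)^b$ subsets of size at most $b$, whenever $b\le N$. So the number of profiles is at most

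$$\left(\frac{e\mu}{\varepsilon b}\right)^{b}=\left(\frac{eL^{i+1}}{2\varepsilon}\right)^{b}\le L^{(t+1)b}.$$

Now fix $h$. The set $R$ is the union of at most $2\mu/L^i=bL$ independent samples, each with at most $q$ slots. Adding a slot raises $f_h$ by $0$ or $1$, so replacing one sample changes $f_h$ by at most $q$. By McDiarmid's inequality,

$$\Pr[f_h(R)<g(h)-\varepsilon\mu]\le\exp\!\left(-\frac{2\varepsilon^2\mu^2}{bLq^2}\right)=\exp\!\left(-\frac{\varepsilon^4L}{2c^2}\,b\right).$$

By the union bound and (1), some profile fails with probability at most $(\varepsilon/3)^b\le\varepsilon/3$.

When no profile fails, the three steps give

$$|M|\ge f_{h^*}(R)\ge g(h^*)-\varepsilon\mu\ge(1-6\varepsilon)\mu-\beta.\qquad∎$$

## 5. Proof of the theorem

**Part (a).** Run one round at level $\ell$, with every block as its own group. By Lemma 2, $\beta\le\mu/4$. By Lemma 3 and (2), the expected size of the solution is at least

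$$(1-\varepsilon)\left(\tfrac34-6\varepsilon\right)(1-3\varepsilon)\,\mathrm{OPT}\ge\left(\tfrac34-10\varepsilon\right)\mathrm{OPT}.$$

**Part (b).** The graph $H$ produced by a round is *noncrossing*: there are no blocks $B_1<B_2<B_3<B_4$ with edges $B_1B_3$ and $B_2B_4$. Indeed, the first edge would give $h^*(B_2)<h^*(B_3)$, and the second would give the reverse. (Such graphs are known as horizontal visibility graphs [4].) Merging consecutive blocks keeps a graph noncrossing.

Run three rounds, at levels $i=\ell,\ell+1,\ell+2$, and return the best solution. The grouping for level $i$ is chosen as follows. Let $G_i$ be the graph on the level-$i$ blocks in which two blocks are adjacent if they contain the two ends of an edge of a graph $H$ from an earlier round.

There are at most two earlier rounds, so $G_i$ is the union of at most two noncrossing graphs. Place the blocks on a line, and draw one graph above the line and the other below. This shows that $G_i$ is planar. Apply the Lipton–Tarjan theorem to $G_i$, and take the remaining components as the groups.

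A pair that is bad in one round is not split in any later round, because its blocks in that round are equal or adjacent in $G_i$. So the three rounds have disjoint sets of bad pairs. All bad pairs are extreme, so by Lemma 2 some round has $\beta\le\mu/12$.

Conditional on the earlier rounds, each grouping is fixed and Lemma 3 applies. With probability at least $1-\varepsilon$, its conclusion holds in all three rounds. The expected size of the best solution is therefore at least

$$(1-\varepsilon)\left(\tfrac{11}{12}-6\varepsilon\right)(1-3\varepsilon)\,\mathrm{OPT}\ge\left(\tfrac{11}{12}-10\varepsilon\right)\mathrm{OPT}.$$

Both algorithms solve one explicit LP of polynomial size, and every later step takes polynomial time. ∎
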